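# A short proof of consistency for the penalized conditional classification likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudry proved that penalized conditional classification likelihood criteria, which ICL approximates, consistently select the number of classes in Gaussian model-based clustering. His proof uses bracketing entropy, a maximal inequality, peeling and a convergence rate for the estimators. We replace these by one elementary inequality, proved in full by comparing two maximizers and completing a square. We also settle a discrepancy between the 2012 statement and its proof. The statement holds as printed unless two orders attain the same optimal risk, which we show cannot happen in the usual model families. When it does happen, two conditions used in the original proof are needed, and counterexamples show that neither can be dropped.

## 1. The theorem and its background

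### 1.1 Setting

Let $X,X_1,X_2,\dots$ be i.i.d. with a law $P$ that has a Lebesgue density on $\mathbb R^d$. For $K=1,\dots,K_M$, model $K$ has a compact parameter set $\Theta_K\subset\mathbb R^{D_K}$. Each $\theta\in\Theta_K$ specifies positive weights $\pi_1,\dots,\pi_K$ with sum one and Gaussian densities $\phi_1,\dots,\phi_K$. The contrast is

$$
\gamma(\theta;x)=-\sum_{k=1}^K\tau_k(x)\log\bigl(\pi_k\phi_k(x)\bigr),
\qquad
\tau_k=\frac{\pi_k\phi_k}{\sum_j\pi_j\phi_j}. \tag{1}
$$

Put

$$
\Gamma_n(\theta)=\sum_{i=1}^n\gamma(\theta;X_i)=-\log L_{cc}(\theta),
\qquad R(\theta)=\mathbb E\,\gamma(\theta;X).
$$

Let $R_K$ be the minimum of $R$ on $\Theta_K$, and let $A_K$ be the set of minimizers. Let $R_*=\min_K R_K$, and let $K_0$ be the least $K$ with $R_K=R_*$. Fix points $a_K\in A_K$ and write $a_*=a_{K_0}$. We call $K$ **tied** if $K>K_0$ and $R_K=R_*$. The Euclidean norm is written $|\cdot|$.

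Given estimators $\hat\theta_K\in\Theta_K$ and a possibly random penalty, $\hat K$ is the least minimizer of

$$
\operatorname{crit}(K)=\Gamma_n(\hat\theta_K)+\operatorname{pen}(K).
$$

The main theorem of [1], Theorem 4.2, asserts that $\mathbb P(\hat K\ne K_0)\to0$ under the following hypotheses, imposed for every $K$.

- **(H1)** For $P$-almost every $x$, the function $\gamma(\cdot;x)$ is $C^1$ on an open set $O_K\supset\Theta_K$. Moreover $M=\sup_{O_K}|\gamma|\in L^\infty(P)$ and $M'=\sup_{O_K}\|\nabla_\theta\gamma\|_1\in L^2(P)$.
- **(H2)** If $\theta\in\Theta_K$ and $R(\theta)=R_*$, then $\gamma(\theta;\cdot)=\gamma(a_*;\cdot)$ $P$-almost everywhere.
- **(H3)** $R$ has a nonsingular Hessian at each point of $A_K$.
- **(H4)** $\Gamma_n(\hat\theta_K)\le\Gamma_n(a_K)+r_{K,n}$, where $r_{K,n}=o_{\mathbb P}(n)$.
- **(H5)** $0<\operatorname{pen}(K)=o_{\mathbb P}(n)$, and $\operatorname{pen}(K)-\operatorname{pen}(K')\to\infty$ in probability for $K'<K$.

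To handle tied orders, the proof in [1] also uses two further conditions.

- **(T1)** $r_{K_0,n}=O_{\mathbb P}(1)$.
- **(T2)** For each tied $K$ and each $a\in A_K$, there is $c>0$ such that $R(\theta)-R(a)\ge c|\theta-a|^2$ for all $\theta\in\Theta_K$ near $a$.

Condition (T1) is a hypothesis of Corollary 4.2 of [1], from which the theorem is deduced. Exact minimizers satisfy it with $r_{K_0,n}=0$.

Condition (T2) is the inequality drawn from (H3) in the proof of Corollary 4.1 of [1]. That deduction is valid at interior minimizers: the gradient vanishes, the Hessian is positive definite, and Taylor's formula applies.

**Theorem 1.** *Assume (H1)–(H5). If there is a tied order, assume also (T1) and (T2). Then $\mathbb P(\hat K\neq K_0)\to0$.*

Theorem 1 thus covers every case that the original proof covers, and it is the printed statement whenever there is no tie. Section 3 shows that the printed statement is false if either (T1) or (T2) is omitted for ties.

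Theorem numbers and comments on wording refer to the 2012 arXiv text of [1]. According to Nguyen [6], the journal version assumes interior minimizers.

### 1.2 Previous proofs

The difficulty is to show that a tied model improves on $\Gamma_n(a_*)$ by only $O_{\mathbb P}(1)$. No logarithmic factor can be lost, because the penalty differences may diverge arbitrarily slowly.

Baudry [1] bounds bracketing numbers, deduces a uniform law of large numbers, and proves that the estimators are consistent. He then combines Massart's bracketing maximal inequality and peeling lemma [3, Theorem 6.8 and Lemma 4.23] into a weighted bound on the empirical process. He applies this bound twice, first to get the $n^{-1/2}$ rate and then to control the minimum value.

The other routes I know are the following.

- The classical arguments of Nishii [8] and Sin and White [10] first establish the asymptotics of the estimator and then expand the criterion. They require a twice differentiable contrast and a unique minimizer.
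- For Lipschitz contrasts, the rate can be quoted from van der Vaart [12, Theorem 5.52 and Corollary 5.53]. Those results rest on consistency, peeling and chaining.
- Nguyen [6, Theorem 2] treats Lipschitz contrasts by invoking the asymptotic theory of stochastic programs. He assumes a unique minimizer and a second-order regular parameter set.
- The recent fast-rate bounds of Zekhnini, Escande and Iutzeler [13] allow sets of minimizers. They again use localization, chaining and peeling.

### 1.3 What is new

The main contribution is the proof in Section 2. It uses no entropy bound, chaining, peeling, concentration inequality or uniform law of large numbers. It never needs to show that the estimators converge. Its probabilistic inputs are Jensen's inequality, Markov's inequality and the ordinary law of large numbers.

The ingredients come from learning theory. Inequality (4) below is a sup-norm version of Maurer's contraction step [4, Lemma 7], which extends an argument of Meir and Zhang [5]. In the sup norm it needs no Khintchine inequality. Keeping a negative quadratic term inside the supremum is the "offset" idea of Rakhlin and Sridharan [9] and Liang, Rakhlin and Sridharan [2]. Here we apply both devices directly to the parameter, so the supremum reduces to maximizing a quadratic.

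The identifiability result and the counterexamples in Section 3 are also new, to my knowledge. The proof of Theorem 1 does not depend on them.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $T\subset\mathbb R^D$ be compact. Let $\gamma$ be any contrast such that each $\gamma(\theta;X)$ is integrable and, for $P$-almost every $x$,*

$$
|\gamma(\theta;x)-\gamma(\theta';x)|\le L(x)\,\|\theta-\theta'\|_\infty
\quad(\theta,\theta'\in T),
\qquad \mathbb E L(X)^2<\infty. \tag{2}
$$

*For each $a\in T$ and $c>0$ there are random variables $W_n=W_n(a,c)\ge0$, with $\mathbb E W_n\le D\,\mathbb E L(X)^2/c$, such that*

$$
\Gamma_n(\theta)-\Gamma_n(a)\ \ge\ n\bigl(R(\theta)-R(a)-c|\theta-a|^2\bigr)-W_n
\qquad\text{for all }\theta\in T. \tag{3}
$$

*In particular $W_n=O_{\mathbb P}(1)$, by Markov's inequality.*

**Proof.** Let $s$ be a uniform random sign and let $\varepsilon$ be uniform on $\{-1,1\}^D$. We first show that, if $F:T\to\mathbb R$ is continuous and $g:T\to\mathbb R$ is $\ell$-Lipschitz for $\|\cdot\|_\infty$, then

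$$
\mathbb E\max_{\theta\in T}\{F(\theta)+s\,g(\theta)\}
\le
\mathbb E\max_{\theta\in T}\{F(\theta)+\ell\langle\varepsilon,\theta\rangle\}. \tag{4}
$$

Let $u$ maximize $F+g$ and let $v$ maximize $F-g$. Choose a coordinate $j$ and a sign $\sigma$ with $\sigma(u_j-v_j)=\|u-v\|_\infty$. On the right of (4), take $\theta=u$ if $\varepsilon_j=\sigma$, and $\theta=v$ otherwise. The other coordinates of $\varepsilon$ are centered and independent of this choice. So the right side is at least

$$
\tfrac12\bigl(F(u)+F(v)+\ell\|u-v\|_\infty\bigr)
\ \ge\
\tfrac12\bigl(F(u)+g(u)\bigr)+\tfrac12\bigl(F(v)-g(v)\bigr),
$$

and the last expression is the left side. This proves (4).

Now translate so that $a=0$, and subtract $\gamma(0;x)$ from the contrast so that $\gamma(0;\cdot)=0$. Then (3) holds with

$$
W_n=\max_{\theta\in T}\{nR(\theta)-\Gamma_n(\theta)-cn|\theta|^2\}\ge0 .
$$

Take copies $X_i',s_i,\varepsilon_i$ of $X,s,\varepsilon$, independent of each other and of the sample. The function $g_i=\gamma(\cdot;X_i')-\gamma(\cdot;X_i)$ is $\ell_i$-Lipschitz, where $\ell_i=L(X_i)+L(X_i')$. We have

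$$
\begin{aligned}
\mathbb E W_n
&\le \mathbb E\max_{\theta\in T}\Bigl\{\sum_i g_i(\theta)-cn|\theta|^2\Bigr\}\\
&= \mathbb E\max_{\theta\in T}\Bigl\{\sum_i s_i g_i(\theta)-cn|\theta|^2\Bigr\}\\
&\le \mathbb E\max_{\theta\in T}\Bigl\{\Bigl\langle\sum_i\ell_i\varepsilon_i,\theta\Bigr\rangle-cn|\theta|^2\Bigr\}\\
&\le \frac{\mathbb E\bigl|\sum_i\ell_i\varepsilon_i\bigr|^2}{4cn}
=\frac{D\,\mathbb E\ell_1^2}{4c}
\le\frac{D\,\mathbb E L(X)^2}{c}.
\end{aligned}
$$

The four lines are justified as follows.

1. Apply Jensen's inequality to the expectation over the $X_i'$.
2. Exchanging $X_i$ and $X_i'$ preserves the joint law and changes the sign of $g_i$.
3. Apply (4) for $i=1,\dots,n$ in turn, conditionally on all variables except $s_i$ and $\varepsilon_i$.
4. Complete the square, and use that the vectors $\ell_i\varepsilon_i$ are independent and centered.

All the maxima are measurable, being suprema over a countable dense subset of $T$, and they are integrable by (2). ∎

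**Proof of Theorem 1.** Fix $K\ne K_0$. We first check (2) on $\Theta_K$. Choose $\rho>0$ so that every sup-norm ball of radius $\rho$ centered in $\Theta_K$ lies in $O_K$. For $\|\theta-\theta'\|_\infty<\rho$ use the mean value theorem, and otherwise use $|\gamma|\le M$. This gives (2) with $L=M'+2M/\rho$. In particular $R$ is continuous on $\Theta_K$.

Put $\Delta_n=\min_{\Theta_K}\Gamma_n-\Gamma_n(a_*)$. By (H4),

$$
\operatorname{crit}(K)-\operatorname{crit}(K_0)\ \ge\ \Delta_n+\operatorname{pen}(K)-\operatorname{pen}(K_0)-r_{K_0,n}. \tag{5}
$$

There are finitely many $K$, so it suffices to show that the right side is positive with probability tending to one.

*Case 1: $\delta=R_K-R_*>0$.* Choose $c>0$ with $c|\theta-a_K|^2\le\delta/2$ on $\Theta_K$. By (3) and the law of large numbers,

$$
\Delta_n\ge\Gamma_n(a_K)-\Gamma_n(a_*)-n\delta/2-W_n(a_K,c)=n\delta/2+o_{\mathbb P}(n).
$$

The other terms in (5) are $o_{\mathbb P}(n)$, which settles this case.

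*Case 2: $K$ is tied.* Every $b\in\Theta_K$ has a neighborhood in $\Theta_K$ on which

$$
R(\theta)-R_*\ge c|\theta-a|^2
$$

for some fixed $a\in A_K$ and $c>0$. If $b\in A_K$, this is (T2). Otherwise $R-R_*$ is bounded below by a positive constant near $b$, and any $a\in A_K$ works.

By compactness, finitely many of these neighborhoods cover $\Theta_K$. Let $(a^j,c^j)$ be the corresponding pairs. By (H2), $\Gamma_n(a^j)=\Gamma_n(a_*)$ almost surely. Hence (3) gives

$$
\Delta_n\ge-\max_j W_n(a^j,c^j).
$$

This maximum is $O_{\mathbb P}(1)$, and so is $r_{K_0,n}$ by (T1). By (H5), the right side of (5) tends to $+\infty$ in probability. ∎

**Remark.** The proof uses (H1) only through (2), so $M\in L^2(P)$ is enough. This is a real weakening. The assumption $M\in L^\infty(P)$ forces $P$ to have bounded support, since $\gamma(\theta;x)\to\infty$ as $|x|\to\infty$.

## 3. Complement: the role of ties

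### 3.1 The usual families have no ties

For a mixture and a Gaussian density $\phi$, put

$$
w_\phi=\sum_{k:\,\phi_k=\phi}\pi_k,
\qquad
z_\phi=\sum_{k:\,\phi_k=\phi}\pi_k\log\pi_k .
$$

The next proof uses a dominant-tail argument in the style of Teicher [11].

**Proposition 3.** *If two Gaussian mixtures have the same contrast on a set of positive Lebesgue measure, then they have the same $w_\phi$ and $z_\phi$ for every $\phi$.*

**Proof.** Both contrasts are real analytic on $\mathbb R^d$, and the zero set of a nonzero real analytic function is Lebesgue null. So the contrasts agree everywhere; call the common function $\gamma(x)$. By (1), it grows at most quadratically.

Let $\Phi$ be the finite set of Gaussian densities occurring in either mixture. By (1), the vector $(w_\phi,z_\phi)_{\phi\in\Phi}$ of each mixture solves the linear system

$$
\sum_{\phi\in\Phi}\phi(x)\Bigl[w_\phi\bigl(\gamma(x)+\log\phi(x)\bigr)+z_\phi\Bigr]=0
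\qquad(x\in\mathbb R^d). \tag{6}
$$

Both vectors satisfy $\sum_\phi w_\phi=1$. It therefore suffices to show that the space of real solutions of (6) has dimension at most one.

For distinct $\phi,\psi\in\Phi$, the polynomial $\log(\phi/\psi)$ is nonconstant. Choose a point $u$ at which each of these polynomials differs from its value at $0$, and let $x=tu$ with $t\to+\infty$. For each pair, one of $\phi/\psi$ and $\psi/\phi$ tends to zero at least exponentially fast. This totally orders $\Phi$ by size along the ray.

Given a nonzero solution of (6), let $\phi$ be the largest density with $(w_\phi,z_\phi)\ne(0,0)$. Dividing (6) by $\phi$ gives

$$
w_\phi\bigl(\gamma(tu)+\log\phi(tu)\bigr)+z_\phi\longrightarrow0 .
$$

Hence $w_\phi\ne0$, and $\gamma+\log\phi$ has a finite limit along the ray. At most one member of $\Phi$ has the latter property, because every $\log(\phi/\psi)$ is unbounded along the ray. So one fixed coordinate $w_\phi$ is nonzero in every nonzero solution. The solution space therefore has dimension at most one. ∎

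**Corollary 4.** *Under (H1) and (H2), there is no tied order in any of the following cases.*

1. *The Gaussian components of $a_*$ are pairwise distinct.*
2. *Every model $K$ has equal weights $1/K$.*
3. *Merging two identical components of a mixture in model $K$, by adding their weights, always gives a mixture in model $K-1$.*

*In these cases Theorem 4.2 of [1] holds as printed. It also holds without (H3), and for every penalty that is $o_{\mathbb P}(n)$, including zero.*

**Proof.** Suppose $K$ is tied. Since $P$ has a density, (H2) and Proposition 3 show that $a_K$ and $a_*$ have the same vectors $w$ and $z$.

If $\phi$ occurs in a mixture, then $z_\phi\le w_\phi\log w_\phi$, with equality exactly when $\phi$ occurs once. In case 1, $a_K$ therefore has the same components as $a_*$, each occurring once. So $K=K_0$, a contradiction.

In case 2, $\sum_\phi z_\phi=-\log K$, so again $K=K_0$.

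In case 3, merging preserves $w$ and strictly increases one $z_\phi$. By (6), it strictly decreases the contrast at every $x$. So the optimal mixture $a_*$ has distinct components, and case 1 applies.

Without ties, only Case 1 of the proof of Theorem 1 occurs. That case does not use (H3), and it needs only $\operatorname{pen}(K)=o_{\mathbb P}(n)$ from (H5). ∎

Case 3 includes the general and diagonal models with free weights, when the lower bound on the weights and the bounds on the component parameters do not depend on $K$. Nguyen and Nguyen [7] object that Baudry's Hessian assumption is unsuitable for overfitted mixtures. Corollary 4 removes that assumption for these families.

### 3.2 With ties, neither (T1) nor (T2) can be dropped

Let $X$ be uniform on $[-1,1]^2$. Take $K_M=3$ and $\operatorname{pen}(K)=K\log n$ for $n\ge2$. In model $K$, let all $K$ components equal $N(\mu,I)$, with the fixed weights

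$$
(1),\qquad(\tfrac12,\tfrac12),\qquad(p,p,1-2p)
$$

for $K=1,2,3$ respectively. By the intermediate value theorem, choose $p\in(0,\tfrac13)$ so that the last vector has entropy $\log2$. Then

$$
\gamma=\tfrac12|x-\mu|^2+\log(2\pi)+h_K,
\qquad
R=\tfrac12|\mu|^2+h_K+\text{const},
$$

where $h_1=0$ and $h_2=h_3=\log2$.

In model 1, let $\mu=(2,\theta)$ with $|\theta|\le1$. Since $2>\frac12+\log2$, this model is strictly suboptimal in both examples below. Write $S=(S_1,S_2)=\sum_iX_i$. In models 2 and 3,

$$
\Gamma_n=\tfrac n2|\mu|^2-\langle S,\mu\rangle+C_n,
$$

with the same $C_n$. Both examples satisfy (H1)–(H5), with $K_0=2$ and order 3 tied.

**Example A: (T2) holds and (T1) fails.** In models 2 and 3, let $\mu=(0,\theta)$ with $|\theta|\le1$. Every model has the unique interior minimizer $0$, with $R''=1$. Take $\hat\theta_1=\hat\theta_3=0$ and $\hat\theta_2=n^{-1/4}$. In model 2,

$$
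\Gamma_n(\hat\theta_2)-\Gamma_n(0)=\tfrac12\sqrt n+O_{\mathbb P}(n^{1/4}).
$$

This is $o_{\mathbb P}(n)$, as (H4) requires, but it exceeds the penalty gap $\log n$ with probability tending to one. Hence $\mathbb P(\hat K=K_0)\to0$.

**Example B: (T1) holds and (T2) fails.** In models 2 and 3, let $\mu=\theta=(u,v)$, with

$$
\Theta_2=[1,2]\times[-1,1],
\qquad
\Theta_3=\{(u,v)\in[0,2]\times[-1,1]:u^2+v^2\ge1+v^4\}.
$$

Both models have the unique minimizer $a=(1,0)$, where the Hessian of $R$ is the identity. Let every $\hat\theta_K$ minimize $\Gamma_n$ exactly.

On $\Theta_2$ we have $R(\theta)-R(a)\ge\frac12|\theta-a|^2$. So Lemma 2 gives $\Gamma_n(\hat\theta_2)=\Gamma_n(a)+O_{\mathbb P}(1)$.

In $\Theta_3$, take $v=\pm n^{-1/4}$ with the sign of $S_2$, and $u=\sqrt{1-v^2+v^4}$. Then $0\le1-u\le n^{-1/2}$, so

$$
\Gamma_n(\hat\theta_3)-\Gamma_n(a)
\le\tfrac12-n^{-1/4}|S_2|+(1-u)S_1
=-n^{-1/4}|S_2|+O_{\mathbb P}(1).
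$$

By the central limit theorem, $n^{-1/4}|S_2|/\log n\to\infty$ in probability. Again $\mathbb P(\hat K=K_0)\to0$.
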